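\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Q}{\mathbb Q}
\newcommand{\OF}{\mathcal O_F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\Tr}{Tr}

\title[The van der Geer--Schoof Conjecture]{The van der Geer--Schoof Conjecture for Totally Real and CM Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a number field, and let $h^0(D)$ be the logarithm of the theta series of an Arakelov divisor $D$ of $F$. Van der Geer and Schoof (2000) conjectured that, when $F$ is Galois over $\Q$ or over an imaginary quadratic field, the trivial class maximizes $h^0$ among classes of degree zero. Earlier proofs concern families of degree at most six. We prove the conjecture for all totally real and all CM Galois fields, hence for every abelian field and every Galois field of odd degree. We also prove it for all but finitely many fields with any prescribed simple Galois group. Near the trivial class we use a Taylor expansion whose linear term is controlled by the Galois action. Elsewhere we bound the first eight summands by a discriminant inequality, and the remaining tail by the theta transformation formula. The same estimates serve in every degree $n\ge4$. The conjecture remains open for fields that contain an element of height below $3/5$ lying in no totally real or CM subfield.
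\end{abstract}

\maketitle

\section{The conjecture and the main theorem}
Let $F$ be a number field of degree $n$. Throughout, $\sigma$ runs over all $n$ embeddings of $F$ into $\mathbb C$. We write an Arakelov divisor as a pair $D=(I,u)$, where $I$ is a fractional ideal and $u=(u_\sigma)$ is a vector of positive numbers with $u_{\bar\sigma}=u_\sigma$; see \cite{GS2000,Schoof2008}. Its degree is $-\log\bigl(N(I)\prod_\sigma u_\sigma\bigr)$. For $g\in F^*$, the divisors $(I,u)$ and $(g^{-1}I,(|\sigma g|u_\sigma))$ are equivalent. The classes of degree zero form the compact group $\Pic^0_F$, with neutral element $D_0=(\OF,1)$.

The size function of van der Geer and Schoof \cite{GS2000} is
\begin{equation}\label{eq:h0}
 h^0(D)=\log\sum_{f\in I}\exp\Bigl(-\pi\sum_\sigma u_\sigma^2|\sigma f|^2\Bigr).
\end{equation}
It depends only on the class of $D$, and it is the arithmetic counterpart of the dimension of the space of sections of a line bundle on a curve. On a curve, the trivial bundle is the only line bundle of degree zero with a nonzero section. The conjecture of \cite{GS2000} states that if $F$ is Galois over $\Q$ or over an imaginary quadratic field, then
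\begin{equation}\label{eq:GS}
 \boxed{\qquad h^0(D)\le h^0(D_0)\qquad(D\in\Pic^0_F).\qquad}
\end{equation}

Francini \cite{Francini2001} proved \eqref{eq:GS} for quadratic fields, and showed in \cite{Francini2004} that it can fail without a Galois hypothesis. The other cases known to us are the quadratic extensions of imaginary quadratic fields \cite{Tran2017}, the cyclic cubic fields \cite{TranTian2018}, and the imaginary cyclic sextic fields \cite{TTF2023}.

\begin{theorem}[Totally real and CM fields]\label{thm:main}
Let $F$ be a totally real or CM field that is Galois over $\Q$. Then $h^0(D)<h^0(D_0)$ for every nontrivial class $D\in\Pic^0_F$. In particular, this holds for every abelian number field and every Galois field of odd degree.
\end{theorem}

We deduce this from a statement that also applies to other fields. Let $F_0$ be the largest subfield of $F$ that is totally real or CM, and let $\Ht$ be the absolute logarithmic Weil height. Consider the condition
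\begin{equation}\label{eq:H}
 \text{every $\beta\in F^*$ with $\Ht(\beta)<3/5$ lies in $F_0$.}\tag{H}
\end{equation}
It holds trivially when $F=F_0$.

\begin{theorem}\label{thm:general}
Let $F$ be Galois over $\Q$ or over an imaginary quadratic field, and assume \eqref{eq:H}. Then $h^0(D)<h^0(D_0)$ for every nontrivial class $D\in\Pic^0_F$.
\end{theorem}

Condition \eqref{eq:H} excludes some fields covered by the conjecture, so we do not obtain \eqref{eq:GS} in full. Section~\ref{sec:scope} gives further families in which it holds.

The plan is borrowed from the direct proof by Planat and Sol\'e \cite{PS2026} of a concavity inequality for the Riemann theta kernel. They use a Taylor estimate near a point of symmetry, and beyond an explicit handoff they let the first theta summand decide the sign against a rigorous tail bound. Our point of symmetry is $D_0$, and our two steps are:
\begin{enumerate}
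\item[(I)] a local lemma near $D_0$, where the two sides of \eqref{eq:GS} agree to first order;
\item[(II)] an estimate of the first summands and the tail on the rest of $\Pic^0_F$.
\end{enumerate}
The low-degree papers cited above also treat a neighborhood of $D_0$ separately. The difficulty in high degree is that sphere packing allows exponentially many summands almost as large as the first. We exclude them by the discriminant method of Schur \cite{Schur1918} and Siegel \cite{Siegel1945}, applied to distinct vectors of one ideal lattice in place of the conjugates of one algebraic integer.

For $n=1$ the group $\Pic^0_F$ is trivial, and for $n=2,3$ Theorem~\ref{thm:general} is proved in \cite{Francini2001,TranTian2018}. In Sections~\ref{sec:norm}--\ref{sec:compare} we assume $n\ge4$.

\section{Equivalent normalized quantities}\label{sec:norm}
Let $w\ge2$ be the number of roots of unity in $F$. A bar denotes complex conjugation on $F_0$, so that $\sigma(\beta\bar\beta)=|\sigma\beta|^2$ for $\beta\in F_0$.

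Fix $D=(I,u)$ of degree zero. For $0\ne f\in I$ put
\begin{equation}\label{eq:profile}
 x_\sigma(f)=u_\sigma^2|\sigma f|^2,\qquad
 c(f)=\frac1n\sum_\sigma x_\sigma(f),\qquad
 N_f=N(fI^{-1}).
\end{equation}
We call the vector $x(f)$ the \emph{profile} of $f$. The number $N_f$ is a positive integer, and $\prod_\sigma x_\sigma(f)=N_f^2$. Thus $c(f)$ and $N_f$ depend only on the profile, and
\begin{equation}\label{eq:amgm}
 c(f)\ge N_f^{2/n}\ge1+\frac2n\log N_f.
\end{equation}
Define
\begin{equation}\label{eq:S}
 S(D)=\frac1w\sum_{0\ne f\in I}e^{-\pi n(c(f)-1)}.
\end{equation}
Then
\begin{equation}\label{eq:hS}
 \boxed{\qquad e^{h^0(D)}=1+we^{-\pi n}S(D).\qquad}
\end{equation}
We must therefore prove $S(D)<S(D_0)$. The roots of unity contribute $1$ to $S(D_0)$, so $S(D_0)>1$.

\subsection{A tail bound from the transformation formula}
The following argument is standard; compare Banaszczyk \cite{Banaszczyk1993} and, for number fields, Skoruppa \cite{Skoruppa1993}.

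\begin{lemma}[Theta tail]\label{lem:tail}
For every $D$ of degree zero,
\begin{equation}\label{eq:budget}
 \sum_{0\ne f\in I}(c(f)-1)\,e^{-nc(f)/2}\le1,
\end{equation}
and every term is nonnegative. Consequently, for $\gamma>1$,
\begin{equation}\label{eq:tail}
 \frac1w\sum_{c(f)\ge\gamma}e^{-\pi n(c(f)-1)}
 \le T_n(\gamma):=\frac{\exp\bigl(-n[(\pi-\frac12)\gamma-\pi]\bigr)}{2(\gamma-1)}.
\end{equation}
\end{lemma}
\begin{proof}
By Poisson summation, the function
\[
 y^{n/2}\Bigl(1+\sum_{f\ne0}e^{-\pi ync(f)}\Bigr)
\]
is a positive constant times the theta series of the dual lattice at $1/y$. It is therefore increasing in $y$. Nonnegativity of its derivative at $y=1/(2\pi)$ is \eqref{eq:budget}. The terms are nonnegative by \eqref{eq:amgm}. For \eqref{eq:tail}, write
\[
 e^{-\pi n(c-1)}=2T_n(c)\,(c-1)e^{-nc/2},
\]
and use $w\ge2$ and the fact that $T_n$ is decreasing.
\end{proof}

\subsection{Arithmetic of profiles}
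\begin{lemma}\label{lem:profiles}
Let $f,g$ be nonzero elements of $I$.
\begin{enumerate}
\item[(a)] At most $wN_f$ elements of $I$ have the profile of $f$.
\item[(b)] $\Ht(g/f)\le\frac12\log\bigl(c(f)+c(g)\bigr)$.
\item[(c)] If $g/f\in F_0$ and $x(f)\ne x(g)$, then $\prod_\sigma|x_\sigma(f)-x_\sigma(g)|\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\beta=g/f$ and $\fa=fI^{-1}$. When $\beta\in F_0$, let $\fc$ be its denominator ideal in $F_0$. Since $\fa$ and $\beta\fa$ are integral, $\fc\OF$ divides $\fa$.

(a) Suppose $x(g)=x(f)$. All conjugates of $\beta$ then lie on the unit circle. Hence $\Q(\beta)$ is $\Q$ or a CM field, so $\beta\in F_0$ and $\bar\beta=1/\beta$. It follows that $(\beta)=\bar\fc\,\fc^{-1}$. The ideal $(\beta)$ is thus determined by a divisor of $\fa$, and $\fa$ has at most $N(\fa)=N_f$ divisors. By Kronecker's theorem, two such $\beta$ that generate the same ideal differ by a root of unity.

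(b) We have
\[
 n\Ht(\beta)=\sum_\sigma\log\max(|\sigma f|,|\sigma g|)-\log N(f\OF+g\OF).
\]
Since $N(f\OF+g\OF)\ge N(I)=\prod_\sigma u_\sigma^{-1}$, this is at most $\frac12\sum_\sigma\log(x_\sigma(f)+x_\sigma(g))$. Now apply concavity of the logarithm.

(c) Here $x_\sigma(g)-x_\sigma(f)=x_\sigma(f)\,\sigma(\beta\bar\beta-1)$. The ideal $(\beta\bar\beta-1)\fc\bar\fc$ is nonzero and integral. Therefore
\[
 \prod_\sigma|\sigma(\beta\bar\beta-1)|\ge N(\fc\OF)^{-2}\ge N_f^{-2},
\]
while $\prod_\sigma x_\sigma(f)=N_f^2$.
\end{proof}

\section{Local lemma: a neighborhood of the trivial class}\label{sec:local}
Put
\[
 \varphi(t)=t-1-\log t,\qquad R(z)=e^z-1-z.
\]

\begin{proposition}[Local estimate]\label{prop:local}
Let $F$ be as in Theorem~\ref{thm:general}, and let $D=(\OF,u)$ have degree zero. Put $x_\sigma=u_\sigma^2$ and $\xi=\sum_\sigma(x_\sigma-1)$. If
\begin{equation}\label{eq:localrange}
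 0<\xi\le\varphi(2/3)=0.0721\ldots,
\end{equation}
then $S(D)<S(D_0)$.
\end{proposition}

Since $\prod_\sigma x_\sigma=1$, we have $\xi=\sum_\sigma\varphi(x_\sigma)$. We write $\xi=\varphi(1-b)$ with $0<b\le1/3$.

\subsection{Short vectors of the trivial class}
For $0\ne f\in\OF$ set
\begin{equation}\label{eq:AZ}
 \alpha_\sigma=|\sigma f|^2,\qquad
 A=\sum_\sigma(\alpha_\sigma-1),\qquad
 Z=\sum_\sigma(x_\sigma-1)(\alpha_\sigma-1).
\end{equation}
Thus $(\alpha_\sigma)$ is the profile of $f$ for $D_0$, with mean $1+A/n$. Since $\prod_\sigma\alpha_\sigma\ge1$,
\begin{equation}\label{eq:phiA}
 \sum_\sigma\varphi(\alpha_\sigma)\le A.
\end{equation}

We use the following theorem of Smyth \cite{Smyth1984a,Smyth1984b}. A totally positive algebraic integer of degree $d$, other than $1$, has trace greater than $1.77\,d$ unless its minimal polynomial is one of
\begin{equation}\label{eq:smyth}
\begin{gathered}
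 X^2-3X+1,\qquad X^3-5X^2+6X-1,\\
 X^4-7X^3+13X^2-7X+1,\qquad X^4-7X^3+14X^2-8X+1.
\end{gathered}
\end{equation}
Call $f$ \emph{exceptional} if $f\in F_0$ and $f\bar f$ is a root of one of these polynomials. Then $A$ equals $n/2$, $2n/3$ or $3n/4$ according as the polynomial has degree $2$, $3$ or $4$, and that degree divides $n$. An exceptional $f$ is a unit. By Lemma~\ref{lem:profiles}(a), each root therefore arises from at most $w$ elements $f$.

Call $f$ \emph{ordinary} if it is neither exceptional nor a root of unity. We claim that
\begin{equation}\label{eq:ordinary}
 A>0.77\,n\quad\text{and}\quad A\ge4\qquad\text{for ordinary }f.
\end{equation}
This is clear if $A\ge n$. If $A<n$, Lemma~\ref{lem:profiles}(b), applied to $1$ and $f$ in $D_0$, gives $\Ht(f)<\frac12\log3<3/5$. So $f\in F_0$ by \eqref{eq:H}. Then $A=\Tr_{F/\Q}(f\bar f)-n$ is an integer, and Smyth's theorem gives $A>0.77\,n>3$.

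In particular, $A\ge2$ unless $f$ is a root of unity, in which case $A=Z=0$.

\subsection{Taylor expansion}
From $\sum_\sigma x_\sigma\alpha_\sigma-n=\xi+A+Z$ we obtain
\begin{equation}\label{eq:taylor}
 e^{\pi\xi}S(D)=S(D_0)-\frac\pi w\sum_fe^{-\pi A}Z+\frac1w\sum_fe^{-\pi A}R(-\pi Z),
\end{equation}
where $f$ runs over the nonzero elements of $\OF$. By the Galois hypothesis, the automorphisms of $F$ permute its infinite places transitively. They also preserve $A$. Hence
\begin{equation}\label{eq:kappa}
 \kappa=\sum_fe^{-\pi A}(\alpha_\sigma-1)
\end{equation}
does not depend on $\sigma$. Summing over $\sigma$ shows $\kappa>0$, and therefore $\sum_fe^{-\pi A}Z=\kappa\xi>0$.

It now suffices to prove
\begin{equation}\label{eq:target}
 \boxed{\qquad\frac1w\sum_fe^{-\pi A}R(-\pi Z)\le e^{\pi\xi}-1.\qquad}
\end{equation}
Indeed, \eqref{eq:taylor} and $S(D_0)>1$ then give
\[
 e^{\pi\xi}S(D)\le S(D_0)+e^{\pi\xi}-1<e^{\pi\xi}S(D_0).
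\]

\subsection{The remainder}
For $A>0$ let $a=a(A)>0$ be the solution of $\varphi(1+a)=A$. Then $a>3$ for $A\ge2$.

We use the monotone form of l'H\^opital's rule. Suppose that $p(0)=q(0)=0$, that $q'$ has no zero other than $0$, and that $p'/q'$ is increasing on an interval containing $0$. Then $p/q$ is increasing there, since $p(t)/q(t)$ is the mean of $p'/q'$ between $0$ and $t$ with weight $|q'|$.

\begin{lemma}\label{lem:Z}
If $A\ge2$, then
\begin{equation}\label{eq:Zbounds}
 -ab\le Z\le\frac{ab}{1-b}.
\end{equation}
Moreover, $R(-\tau Z)\le R(\tau ab)$ for every $\tau\ge\pi$.
\end{lemma}
\begin{proof}
Let $q(t)=\varphi(1+t)$ for $t>-1$. Let $p(t)$ be either $t^2$ or $\varphi(1+t/\lambda)$, where $\lambda>1$. The quotient $p'/q'$ equals $2(1+t)$ or $(1+t)/(\lambda(\lambda+t))$, so $p/q$ is increasing. By \eqref{eq:phiA} we have $\alpha_\sigma-1\le a$ for every $\sigma$, and hence
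\begin{equation}\label{eq:pbound}
 \sum_\sigma p(\alpha_\sigma-1)\le\frac{p(a)}{q(a)}\sum_\sigma\varphi(\alpha_\sigma)\le p(a).
\end{equation}
In particular $\sum_\sigma(\alpha_\sigma-1)^2\le a^2$. Since $\xi=\varphi(1-b)\le\varphi(1/(1-b))$, the same argument gives $\sum_\sigma(x_\sigma-1)^2\le b^2/(1-b)^2$. The upper bound for $Z$ follows by the Cauchy--Schwarz inequality.

For the lower bound, use the identity
\[
 \lambda\varphi(x)+\lambda\varphi(1+t/\lambda)+(x-1)t=\lambda\varphi\bigl(x(1+t/\lambda)\bigr)\ge0.
\]
Take $x=x_\sigma$, $t=\alpha_\sigma-1$ and $\lambda=a(1-b)/b>1$. Summing over $\sigma$ and applying \eqref{eq:pbound} gives
\[
 -Z\le\lambda\Bigl[\varphi(1-b)+\varphi\Bigl(\frac1{1-b}\Bigr)\Bigr]=\frac{\lambda b^2}{1-b}=ab.
\]

The last assertion is immediate when $Z\le0$. For $Z>0$, note that
\begin{equation}\label{eq:Rint}
 R(z)=z^2\int_0^1(1-s)e^{sz}\,\mathrm ds.
\end{equation}
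For $z\ge0$ this gives $R(-z)\le z^2/2$ and, by Jensen's inequality, $R(z)\ge\frac12z^2e^{z/3}$. Since $b\le1/3$ and $\tau a>9$, we have $(1-b)^{-2}\le e^{3b}\le e^{\tau ab/3}$. Therefore
\[
 R(-\tau Z)\le\frac{(\tau ab)^2}{2(1-b)^2}\le R(\tau ab).\qedhere
\]
\end{proof}

By Lemma~\ref{lem:Z}, \eqref{eq:target} follows from
\begin{equation}\label{eq:target2}
 \frac1w\sum_{f:\,A>0}e^{-\pi A}R(\pi ab)\le e^{\pi\varphi(1-b)}-1\qquad(0<b\le1/3).
\end{equation}
For fixed $a>3$, the quotient $R(\pi ab)/(e^{\pi\varphi(1-b)}-1)$ increases with $b$ on this range. Indeed, the quotient of the two derivatives is
\[
 a\,\frac{e^{\pi ab}-1}{b}\,(1-b)\,e^{-\pi\varphi(1-b)},
\]
and its logarithmic derivative is at least
\[
 \frac{\pi a}2-\frac{1+\pi b}{1-b}>4.7-3.1>0.
\]
So it is enough to verify \eqref{eq:target2} at $b=1/3$.

\subsection{Endpoint sign check}
Put $M(A)=e^{-\pi A}R(\pi a(A)/3)$. At $b=1/3$ the right side of \eqref{eq:target2} exceeds $0.254$. We show that
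\begin{equation}\label{eq:endpoint}
 \frac1w\sum_{f:\,A>0}M(A)<0.23.
\end{equation}

We have $a(2)<3.51$, $a(3)<4.75$ and $5.9<a(4)<5.94$. For $A\ge4$, we also have $a'(A)=1+1/a<1.17$. Using $R(z)\le e^z$ in the range $A\ge4$, we find
\begin{equation}\label{eq:M}
\begin{gathered}
 M(2)<0.065,\qquad M(3)<0.0112,\\
 M(A)<0.00176\,e^{-1.9(A-4)}\qquad(A\ge4).
\end{gathered}
\end{equation}
By \eqref{eq:budget} for $D_0$, the ordinary elements contribute to \eqref{eq:endpoint} at most
\begin{equation}\label{eq:ordsum}
 \sup_A\ \frac n{2A}\,e^{(n+A)/2}M(A),
\end{equation}
where $A$ ranges over the values allowed by \eqref{eq:ordinary}.

Suppose $n=4$. Then \eqref{eq:ordsum} is at most $\frac12e^4\cdot0.00176<0.049$. The cubic in \eqref{eq:smyth} has no root in $F$. The two quartics have discriminants $725$ and $1125$, whose quotient is not a square, so at most one of them has a root in $F$. The left side of \eqref{eq:endpoint} is therefore at most
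\[
 2M(2)+4M(3)+0.049<0.224.
\]

Suppose $n\ge5$. For ordinary $f$ we have $n<1.3A$ and $A\ge4$, so \eqref{eq:ordsum} is at most $0.65\,e^{4.6}\cdot0.00176<0.114$. The two roots of the quadratic in \eqref{eq:smyth} can occur only with an integer $A\ge3$, and the other eleven roots only with $A\ge4$. The left side of \eqref{eq:endpoint} is at most
\[
 2\cdot0.0112+11\cdot0.00176+0.114<0.156.
\]
This proves \eqref{eq:endpoint}, and with it Proposition~\ref{prop:local}.

\section{Global range: first theta summands and tail}\label{sec:global}
Let $D=(I,u)$ be any divisor of degree zero. To a profile $x=x(f)$ attach the corrected mean
\begin{equation}\label{eq:gamma}
 \gamma(x)=c(f)-\frac{\log N_f}{\pi n}.
\end{equation}
By Lemma~\ref{lem:profiles}(a), the elements with profile $x$ together contribute at most $e^{-\pi n(\gamma(x)-1)}$ to $S(D)$. By \eqref{eq:amgm},
\begin{equation}\label{eq:gammac}
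 \Bigl(1-\frac1{2\pi}\Bigr)(c(f)-1)\le\gamma(x)-1\le c(f)-1.
\end{equation}
In particular, only finitely many profiles have $\gamma(x)$ below a given bound. List the distinct profiles $x^{(1)},x^{(2)},\ldots$ so that their corrected means satisfy $1\le\gamma_1\le\gamma_2\le\cdots$, and put
\begin{equation}\label{eq:E}
 E(D)=\pi n(\gamma_1-1).
\end{equation}

\begin{proposition}[Global estimate]\label{prop:global}
Assume \eqref{eq:H}. If $E(D)\ge0.22$, then $S(D)<0.99$.
\end{proposition}

\subsection{The first eight summands}
For $k\ge1$ put
\[
 m_k=k(k+4),\qquad
 \rho_k=\Bigl(\prod_{j=1}^kj^j(j+4)^{j+4}\Bigr)^{1/m_k}.
\]
For distinct positive numbers $t_1,\ldots,t_k$, a classical inequality of Stieltjes and Schur gives
\begin{equation}\label{eq:schur}
 \rho_k\sum_{j=1}^kt_j\ge m_k+5\sum_{j=1}^k\log t_j+2\sum_{i<j}\log|t_i-t_j|;
\end{equation}
see Appendix~\ref{app:schur}. The table lists approximate values of $\rho_k$ and lower bounds $s_k\le m_k/\rho_k$.
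\begin{center}
\begin{tabular}{ccccccccc}
\toprule
$k$&1&2&3&4&5&6&7&8\\
\midrule
$\rho_k$&5&5.3763&5.8517&6.3761&6.9285&7.4983&8.0795&8.6687\\
$s_k$&1&2.23&3.58&5.01&6.49&8.00&9.53&11.07\\
\bottomrule
\end{tabular}
\end{center}

\begin{lemma}[Repulsion of short vectors]\label{lem:repulsion}
Under \eqref{eq:H},
\begin{equation}\label{eq:repulsion}
 \boxed{\qquad\gamma_1+\cdots+\gamma_k\ge s_k\qquad(1\le k\le8).\qquad}
\end{equation}
\end{lemma}
\begin{proof}
We argue by induction, the case $k=1$ being clear. All differences $s_k-s_{k-1}$ are at most $1.54$, so we may assume $\gamma_k<1.54$.

Choose $f_j\in I$ with profile $x^{(j)}$. By \eqref{eq:gammac}, $c(f_j)<1.65$ for $j\le k$. Lemma~\ref{lem:profiles}(b) gives $\Ht(f_i/f_j)<\frac12\log3.3<3/5$, so $f_i/f_j\in F_0$. Lemma~\ref{lem:profiles}(c) then gives
\[
 \prod_\sigma\bigl|x^{(i)}_\sigma-x^{(j)}_\sigma\bigr|\ge1\qquad(i<j\le k).
\]
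For each $\sigma$, the numbers $t_j=x^{(j)}_\sigma$ are therefore distinct. Apply \eqref{eq:schur} to them and average over $\sigma$. The last sum has nonnegative average, and we obtain
\[
 \sum_{j=1}^kc(f_j)\ge\frac{m_k}{\rho_k}+\frac{10}{\rho_kn}\sum_{j=1}^k\log N_{f_j}.
\]
Since $10/\rho_k>1/\pi$, this implies \eqref{eq:repulsion}.
\end{proof}

Suppose that $E(D)\ge E_*$, and define
\[
 d_1=1+\frac{E_*}{\pi n},\qquad d_2=s_2-d_1,\qquad d_j=s_j-s_{j-1}\quad(3\le j\le8).
\]
All partial sums of $\gamma_j-d_j$ are nonnegative by \eqref{eq:repulsion}. The function $\psi(t)=e^{-\pi n(t-1)}$ is convex, so
\[
 \psi(\gamma_j)-\psi(d_j)\le\psi'(\gamma_j)(\gamma_j-d_j).
\]
The numbers $-\psi'(\gamma_j)$ are positive and nonincreasing in $j$. Abel summation therefore gives $\sum_{j\le8}\psi(\gamma_j)\le\sum_{j\le8}\psi(d_j)$.

We have $(d_3,\ldots,d_8)=(1.35,1.43,1.48,1.51,1.53,1.54)$. For $n\ge4$ these six values contribute less than $0.024$, and $0.23\,\pi n>2.89$. Hence
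\begin{equation}\label{eq:firsteight}
 \sum_{j=1}^8\psi(\gamma_j)<e^{-E_*}+e^{E_*-2.89}+0.024.
\end{equation}

\subsection{The tail and explicit propagation}
Every $f$ whose profile is not among the first eight has $c(f)\ge\gamma_8$. For fixed $\gamma\ge1.2$, the bound $T_n(\gamma)$ in \eqref{eq:tail} decreases with $n$. Thus, if $E(D)\ge E_*$ and $\gamma_8\ge\gamma\ge1.2$, then
\begin{equation}\label{eq:global}
 \boxed{\quad S(D)<e^{-E_*}+e^{E_*-2.89}+0.024+T_4(\gamma).\quad}
\end{equation}

Suppose first that $0.22\le E(D)\le0.4$. Then $\gamma_1<1.032$, and \eqref{eq:repulsion} gives
\[
 \gamma_8\ge\frac{11.07-1.032}7>1.43.
\]
With $E_*=0.22$ and $\gamma=1.43$, inequality \eqref{eq:global} yields
\[
 S(D)<0.872+0.024+0.092=0.988.
\]
If $E(D)\ge0.4$, we use only $\gamma_8\ge11.07/8>1.38$. With $E_*=0.4$ and $\gamma=1.38$ we get
\[
 S(D)<0.754+0.024+0.176=0.954.
\]
This proves Proposition~\ref{prop:global}.

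\subsection{Completion of the proof}
Let $D$ be a nontrivial class. If $E(D)\ge0.22$, then $S(D)<1<S(D_0)$ by Proposition~\ref{prop:global}.

Otherwise choose $f$ with profile $x^{(1)}$. By \eqref{eq:amgm},
\[
 (2\pi-1)\log N_f\le E(D)<0.22,
\]
so $N_f=1$ and $I=f\OF$. Hence $D$ is equivalent to the divisor $(\OF,u')$ with $(u'_\sigma)^2=x_\sigma(f)$. For this representative,
\[
 \xi=n(c(f)-1)=\frac{E(D)}\pi<0.0701<\varphi(2/3).
\]
Also $\xi>0$, since $\xi=0$ would force $u'=1$. Proposition~\ref{prop:local} gives $S(D)<S(D_0)$. By \eqref{eq:hS}, Theorem~\ref{thm:general} follows, and Theorem~\ref{thm:main} is the case $F=F_0$.

\section{Comparison of the two ranges}\label{sec:compare}
Both ranges rely on the inequality \eqref{eq:budget}, which holds in every number field. In high degree it makes all vectors with $c(f)\ge1.19$ negligible, because $\pi/(\pi-\frac12)<1.19$. Condition \eqref{eq:H} deals with the short vectors that remain. It enters through Smyth's theorem near $D_0$ and through Lemma~\ref{lem:repulsion} elsewhere.

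The Galois hypothesis is used only to show that \eqref{eq:kappa} is independent of $\sigma$. That independence says exactly that $D_0$ is a critical point of $h^0$ on $\Pic^0_F$. The proof therefore gives a criterion for every field of degree at least four that satisfies \eqref{eq:H}, Galois or not: $D_0$ is the unique maximum if and only if it is a critical point.

\section{Further consequences and scope}\label{sec:scope}
\begin{corollary}\label{cor:families}
The conclusion of Theorem~\ref{thm:general} holds for all but finitely many fields in each of the following families.
\begin{enumerate}
\item[(a)] The Galois extensions of $\Q$ with group $G$, where $G$ is a fixed finite group whose proper quotients are all abelian. This includes the simple groups, the symmetric groups $S_k$ with $k\ne4$, and the dihedral groups of order twice a prime.
\item[(b)] The cyclic extensions of a fixed prime degree of all imaginary quadratic fields.
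\end{enumerate}
\end{corollary}
\begin{proof}
Suppose \eqref{eq:H} fails, and take $\beta\in F\setminus F_0$ with $\Ht(\beta)<3/5$. The degree of $\beta$ is bounded, so Northcott's theorem leaves finitely many possibilities for $\beta$. The normal closure $L$ of $\Q(\beta)$ is not abelian, because abelian fields are totally real or CM.

In case (a) this forces $F=L$. In case (b), let $K$ be the imaginary quadratic base field. Then $F=K(\beta)$, since $K\subset F_0$. If $K$ were not contained in $L$, then $\mathrm{Gal}(LK/K)\cong\mathrm{Gal}(L/\Q)$, and $\Q(\beta)/\Q$ would be cyclic. Hence $K\subset L$ and $F\subset L$. In both cases only finitely many $F$ occur.
\end{proof}

The result extends to negative degrees. For $D=(I,u)$ and $y\ge1$, put $D[y]=(I,\sqrt y\,u)$. As $D$ runs over $\Pic^0_F$, these are all the classes of degree $-\frac n2\log y$.

\begin{corollary}\label{cor:degree}
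Let $F$ be as in Theorem~\ref{thm:general}, with $n\ge4$. Then $h^0(D[y])<h^0(D_0[y])$ for every $y\ge1$ and every nontrivial $D\in\Pic^0_F$.
\end{corollary}
\begin{proof}
Let $S_y$ be the sum \eqref{eq:S} with $\pi y$ in place of $\pi$. If $E(D)\ge0.22$, then $S_y(D)\le S(D)<1<S_y(D_0)$.

Otherwise, expand as in \eqref{eq:taylor} and apply Lemma~\ref{lem:Z} with $\tau=\pi y$. It remains to prove \eqref{eq:target2} with $\pi y$ in place of $\pi$. The right side increases with $y$. For the left side, \eqref{eq:Rint} gives
\[
 R(yz)\le y^2e^{(y-1)z}R(z)\le e^{(y-1)(z+2)}R(z)\qquad(z\ge0).
\]
The function $a(A)$ is concave with $a(0)=0$, so $a\le1.76A$ for $A\ge2$. Hence $z=\pi ab$ satisfies $z+2\le\pi A$, and no term on the left is larger than at $y=1$.
\end{proof}

Let $\Delta_F$ be the discriminant of $F$, and let $K_F$ be the canonical divisor, which has degree $\log|\Delta_F|$. The Riemann--Roch formula of \cite{GS2000} reads
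\[
 h^0(D)-h^0(K_F-D)=\deg D-\tfrac12\log|\Delta_F|.
\]
For the fields of Theorem~\ref{thm:general}, it follows that the canonical class is the unique maximum of $h^0$ in its degree.

We make no claim about Galois fields that violate \eqref{eq:H}. The splitting field of $X^3-X-1$ is one example. In such fields short vectors need not repel each other, and counting them leads to questions of Lehmer type about numbers of small height.

\section{Numerical inputs and verification}
The decimal bounds in the proof are values of elementary functions at fixed points. None of them depends on the field or requires a search. The principal ones are as follows.
\begin{enumerate}
\item For \eqref{eq:M}: $\varphi(4.51)>2$, $\varphi(5.75)>3$, $\varphi(6.9)<4<\varphi(6.94)$, and
\begin{gather*}
 e^{-2\pi}R(1.17\pi)<0.065,\qquad e^{-3\pi}R(4.75\pi/3)<0.0112,\\
 e^{-2.02\pi}<0.00176.
\end{gather*}
\item For the local endpoint: $e^{\pi\varphi(2/3)}>1.254$.
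\item For Lemma~\ref{lem:repulsion}: $e^{1.2}>3.3$, and for $k=2,\ldots,8$ the numbers $m_k/\rho_k$ exceed
\[
 2.231,\quad3.588,\quad5.018,\quad6.494,\quad8.001,\quad9.530,\quad11.074.
\]
\item For \eqref{eq:firsteight}: $\sum_{j=3}^8e^{-4\pi(d_j-1)}<0.0233$.
\item For \eqref{eq:global}: $e^{-0.22}+e^{-2.67}<0.872$, $e^{-0.4}+e^{-2.49}<0.754$, $T_4(1.43)<0.092$ and $T_4(1.38)<0.176$.
\end{enumerate}

\appendix
\section{Algebra behind the discriminant inequality}\label{app:schur}
Consider
\[
 W(z_1,\ldots,z_k)=\prod_{j=1}^kz_j^5e^{-z_j}\prod_{i<j}(z_i-z_j)^2
\]
on $[0,\infty)^k$. It tends to zero at infinity, and it vanishes when a coordinate is zero or two coordinates agree. Its maximum is therefore attained at distinct positive $z_j$, where
\[
 \frac5{z_j}-1+2\sum_{i\ne j}\frac1{z_j-z_i}=0\qquad(1\le j\le k).
\]
For $P(z)=\prod_j(z-z_j)$, these equations say that $zP''+(5-z)P'$ vanishes at every $z_j$. Comparing leading coefficients gives
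\[
 zP''+(5-z)P'+kP=0.
\]
So $P$ is the monic multiple of the Laguerre polynomial $L_k^{(4)}$. Its coefficients and its classical discriminant formula \cite[Sections~6.7 and~6.71]{Szego1975} give
\[
 \sum_jz_j=m_k,\qquad\prod_jz_j=\prod_{j=1}^k(j+4),\qquad
 \prod_{i<j}(z_i-z_j)^2=\prod_{j=1}^kj^j(j+4)^{j-1}.
\]
Hence $W\le e^{-m_k}\rho_k^{m_k}$ everywhere. The polynomial factor of $W$ is homogeneous of degree $5k+k(k-1)=m_k$. Substituting $z_j=\rho_kt_j$ and taking logarithms yields \eqref{eq:schur}.

\section*{Declaration on the use of artificial intelligence}
This article, including its proofs and numerical evaluations, was produced by Claude, an AI system made by Anthropic. No numerical or computer algebra software was used.

\end{document}
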